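# Brunn–Minkowski inequalities for planar Riesz capacities with exponent below one

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $0<p<n$ and a compact set $K\subset\mathbb R^n$, put
$$\mathcal I(\mu)=\iint|x-y|^{-p}\,d\mu(x)\,d\mu(y),\qquad Q(K)=\frac1{\min\mathcal I(\mu)},\qquad \operatorname{cap}_p=Q^{1/p},$$
where the minimum is over probability measures on $K$. Novaga and Ruffini [NR] conjectured that convex bodies satisfy
$$\operatorname{cap}_p(K+L)\ge \operatorname{cap}_p(K)+\operatorname{cap}_p(L).\tag{1}$$

**Known results.** Inequality (1) holds for $p=n-2$ (Borell [Bor]; Pommerenke [P] for planar logarithmic capacity) and for $p=n-1$ [NR]. Akman [A] extended these cases to compact sets. Clark and Laugesen [CL] proved (1) for compact sets when $n-1<p<n$. They also noted that it fails for fixed $p$ and large $n$.

The range $n-2<p<n-1$ is stated as a conjecture in [CL], and it is open for convex bodies in every dimension $n\ge2$. In this range the drift term in the Caffarelli–Silvestre extension has the wrong sign for their maximum principle. In the plane, the range $0<p<1$ is all that remains of the Novaga–Ruffini conjecture.

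**New results.** We prove what are, to our knowledge, the first cases in the open range.

**Theorem A.** *There is $p_0<1$ such that, for $p_0<p<1$, inequality (1) holds for all convex bodies in $\mathbb R^2$. Equality holds if and only if the bodies are homothetic.*

**Theorem B.** *For every $0<p<1$, inequality (1) holds for planar convex bodies with two common axes of symmetry.*

We also determine the exact range of degrees in which submodularity implies a planar Brunn–Minkowski inequality. Call $F$ *submodular* if
$$F(K\cup L)+F(K\cap L)\le F(K)+F(L)$$
whenever all four sets are convex bodies.

**Theorem C.** *Let $F>0$ be a monotone, translation-invariant, submodular functional on planar convex bodies, homogeneous of degree $d\ge1$. Then*
$$F(K+L)^{1/d}\ge F(K)^{1/d}+F(L)^{1/d}.\tag{2}$$
*If $d>1$, equality holds only for homothetic bodies. For every $0<d<1$ there is such a functional that violates (2).*

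For example, let $q\ge1$, $0<\sigma\le1$ and $\sigma<q$, and fix a norm on $\mathbb R^2$. Consider the nonlinear anisotropic fractional capacity
$$F(K)=\inf\Big\{\iint\frac{|f(x)-f(y)|^q}{\|x-y\|^{2+\sigma}}\,dx\,dy:\ f\in \mathrm{Lip}_c,\ f\ge1\text{ on }K\Big\}.$$
Testing with the maximum and minimum of two functions shows that $F$ is submodular. Hence it satisfies (2) with $d=2-\sigma$. The earlier cases known to us are $q=1$ [LLS] and $q=2$ with the Euclidean norm [NR, CL].

We do not settle the whole conjecture. It remains open for nonsymmetric planar bodies when $p\le p_0$, for nonconvex sets, and for $n\ge3$. We do not compute $p_0$.

**Method.** The key idea comes from Liu, Lu and Sun [LLS], who bound the Hessian of a planar chord integral by a multiple of the Hessian of area. Section 2 frees this argument from smoothness and explicit formulas.

The argument cannot be applied directly to $Q$, whose degree $p$ is below one. Instead we prove a Green function estimate, sharp for segments, which makes a higher power of $Q$ submodular on polygons. For Theorem B we obtain the comparison with area by deforming the extended potential.

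## 2. Comparison with the Hessian of area

Let $m\ge5$ be odd, $\delta=2\pi/m$ and $n_j=(\cos j\delta,\sin j\delta)$. For $h\in\mathbb R^m$, set
$$P(h)=\bigcap_j\{x\cdot n_j\le h_j\},\qquad (Hh)_j=\frac{h_{j-1}+h_{j+1}-2h_j\cos\delta}{\sin\delta}.$$
On the cone $\mathcal T=\{Hh>0\}$, the polygon $P(h)$ depends Minkowski-linearly on $h$. Its edge lengths are $(Hh)_j$ and its area is $\frac12h^THh$. Translations correspond to the vectors $(x\cdot n_j)_j$.

**Lemma 1** ([LLS]). *Suppose that a symmetric matrix $A$ annihilates translations and that $A_{ij}\le0$ for distinct nonadjacent $i,j$. Then $A\le\lambda H$ for some $\lambda\in\mathbb R$.*

*Proof.* Put $q_s(a,b)=(2ab-(a^2+b^2)\cos s)/\sin s$. For $s,t>0$ with $s+t<\pi$,
$$q_s(a,b)+q_t(b,c)-q_{s+t}(a,c)=-\frac{\sin(s+t)}{\sin s\sin t}\Big(b-\frac{a\sin t+c\sin s}{\sin(s+t)}\Big)^2 .$$
Join nonadjacent $n_i,n_j$ by the shorter arc, of length $s_{ij}<\pi$. Let $S^{ij}$ be the matrix of the form $\sum q_\delta(h_l,h_{l+1})-q_{s_{ij}}(h_i,h_j)$, where the sum runs along this arc. By the identity, $S^{ij}\le0$ and $S^{ij}$ annihilates translations. Its only nonadjacent entries are $S^{ij}_{ij}=S^{ij}_{ji}=-1/\sin s_{ij}$.

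Thus $B=A-\sum_{\{i,j\}}|A_{ij}|\sin s_{ij}\,S^{ij}$ satisfies $B\ge A$, is cyclic tridiagonal, and annihilates translations. Each row of $B$ is therefore a multiple of the corresponding row of $H$. By symmetry the multiples agree. ∎

**Proposition 2.** *Let $F>0$ be continuous, translation invariant and homogeneous of degree $d\ge1$. Let $\mathcal U$ be an open set of convex bodies, invariant under homotheties, which contains the Minkowski segment from $K$ to $L$. Suppose that, for every $m$ and all distinct nonadjacent $i,j$,*
$$\partial_i\partial_jF(P(h))\le0\tag{3}$$
*as distributions on $\{h\in\mathcal T:P(h)\in\mathcal U\}$. Then (2) holds. It is strict if $d>1$ and $K,L$ are not homothetic.*

*Proof.* Assume that $K,L$ are not homothetic, and rescale both to have area one. By Minkowski's inequality their mixed area is $\cosh T$ for some $T>0$. The bodies
$$M_t=\frac{\sinh(T-t)}{\sinh T}K+\frac{\sinh t}{\sinh T}L,\qquad 0\le t\le T,$$
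have area one. We claim that $g(t)=F(M_t)^{1/d}$ satisfies
$$g''\le(2-d)g\tag{4}$$
as a distribution. This inequality passes to limits, so we may assume that $M_t=P(h(t))$ with $h(t)\in\mathcal T$. Then $h''=h$, $h^THh=2$ and $h'^THh'=-2$.

Regard $F$ as a function of $h$, and mollify it: $F_\epsilon(h)=\int F(h-\epsilon z)\chi(z)\,dz$. Lemma 1 applies to $D^2F_\epsilon$ and gives
$$D^2F_\epsilon[h',h']+D^2F_\epsilon[h,h]\le0.$$
By homogeneity, $F_\epsilon(sh)=s^d\int F(h-\epsilon z)s^m\chi(sz)\,dz$. The $s$-derivatives of $s^m\chi(sz)$ have integral zero. Hence, locally uniformly as $\epsilon\to0$,
$$DF_\epsilon[h]\to dF,\qquad D^2F_\epsilon[h,h]\to d(d-1)F.$$
So $f_\epsilon(t)=F_\epsilon(h(t))$ satisfies $f_\epsilon''\le d(2-d)f_\epsilon+o(1)$. Since $s\mapsto s^{1/d}$ is concave, (4) follows.

Thus $g''-g\le(1-d)g\le0$. The maximum principle gives
$$g(t)\sinh T\ge g(0)\sinh(T-t)+g(T)\sinh t,$$
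strictly on $(0,T)$ if $d>1$. By homogeneity, this is (2) for all dilates of $K$ and $L$. ∎

**Proof of Theorem C.** Monotonicity, translation invariance and homogeneity imply continuity. For nonadjacent $i,j$ and small $s>0$, the polygons $P(h+se_i)$ and $P(h+se_j)$ have intersection $P(h)$ and union $P(h+se_i+se_j)$. So submodularity gives (3), and Proposition 2 applies.

For $0<d<1$, let $B$ be the unit disc and define
$$F(K)=\int_0^\infty\big(\pi-|\{x:x+tK\subset B\}|\big)\,t^{-1-d}\,dt .$$
The set in braces turns unions into intersections and reverses inclusions. Hence $F$ is monotone and submodular.

Let $K_\epsilon$ have support function $h=1+\epsilon\cos2\vartheta$. For $t\le1/(1+3|\epsilon|)$, the set in braces has support function $1-th$ and area $\pi(1-t)^2-\frac32\pi t^2\epsilon^2$. For larger $t$ its area is $O(\epsilon^2)$, and for $t>1$ it is empty. Therefore
$$F(K_\epsilon)=F(B)+\frac{3\pi\epsilon^2}{2(2-d)}+O(|\epsilon|^3).$$
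Since $K_\epsilon+K_{-\epsilon}=2B$, inequality (2) fails. ∎

## 3. Reduction of Theorem A to a Green function estimate

From now on $n=2$ and $0<p<1$. Write
$$\alpha=2-p,\qquad\eta=1-p,\qquad k(x)=|x|^{-p}.$$
We use standard Riesz potential theory [L, Bog, BKK]. Let $X$ be the isotropic $\alpha$-stable process with Green function $k$. Its jump density is $a_\alpha|x|^{-2-\alpha}$.

Let $K$ be compact, convex and not a point, and let $D=\mathbb R^2\setminus K$. Segments are nonpolar, so by scaling every point of $K$ is regular. Let $\mu_K$ be the capacitary measure, of mass $Q(K)$. Then $u_K=k*\mu_K$ is the probability of hitting $K$. The function $v_K=1-u_K$ vanishes on $K$ and is positive on $D$.

Let $\omega_x$ be the hitting distribution of $K$ from $x$. The Green function
$$G_K(x,y)=k(x-y)-k*\omega_x(y)$$
is symmetric and vanishes for $y\in K$. On $D\times D$, define the Naïm kernel
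$$\theta_K(x,y)=\frac{G_K(x,y)}{v_K(x)v_K(y)}.$$
The product $Q(K)\theta_K$ is invariant under similarities.

If $K\subset K'$, then $\int G_K(x,y)\,d\mu_{K'}(y)=u_{K'}(x)-u_K(x)$ and $\int u_K\,d\mu_{K'}=Q(K)$. So the measure $\nu=v_K\mu_{K'}$ satisfies
$$\nu(\mathbb R^2)=Q(K')-Q(K),\qquad\int\theta_K(x,y)\,d\nu(y)=1-\frac{v_{K'}(x)}{v_K(x)}.\tag{5}$$

For $\zeta\in\operatorname{int}K$, define $\theta_K(x,\zeta)$ as the mean of $\theta_K(x,z)$ over $z\in D$ with weight $v_K(z)|z-\zeta|^{-2-\alpha}$. If $K$ has interior, then $\omega_x$ and $\mu_K$ do not charge $\partial K$ [Bog]. By the Ikeda–Watanabe formula, their densities are $a_\alpha\int f(z)|z-\zeta|^{-2-\alpha}dz$ with $f=G_K(x,\cdot)$ and $f=v_K$, respectively. Thus
$$\omega_x=v_K(x)\,\theta_K(x,\cdot)\,\mu_K.\tag{6}$$

In Sections 3–6 we assume $p\ge1/2$. The constants $c,C>0$, and those implicit in $\asymp$, are absolute. In particular they do not depend on $p$ or $K$.

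**Proposition 3.** *There are $p_0<1$ and $c_0>0$ with the following property. Let $p_0<p<1$. Let $K$ be a convex body having $I=[0,1]\times\{0\}$ as a diameter, and put $\varepsilon=\max_K|x_2|$. Then*
$$Q(K)\,\theta_K(x,y)\ge\frac{\eta}{2p}(1+c_0\varepsilon^\eta)$$
*for all $x,y\in D$ within distance $\varepsilon$ of $K$.*

**Proof of Theorem A, assuming Proposition 3.** Let $\mathcal U$ consist of the bodies whose ratio of inradius to diameter exceeds $\varepsilon_0$. Choose $\varepsilon_0>0$ so that $\mathcal U$ contains the given Minkowski segment. Put $d=1+c_0\eta\varepsilon_0^\eta>1$. By Proposition 2, it suffices to verify (3) for $F=Q^{d/p}$.

Let $P=P(h)\in\mathcal U$. Let $A,B$ be the disjoint strips added by increasing $h_i$ and $h_j$, respectively, by a small $s>0$. Proposition 3 gives
$$\theta_P\ge\tau:=\frac{d/p-1}{2Q(P)}\quad\text{on }A\times B .$$
Let $\nu_A,\nu_B,\nu$ be the measures in (5) for $P\cup A$, $P\cup B$ and $P\cup A\cup B$. Write $a,b$ for the masses of $\nu_A,\nu_B$, and put $a'=\nu(A)$, $b'=\nu(B)$. Monotonicity and homogeneity of $Q$ give $a,b=O(s)$, locally uniformly in $h$.

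By (5),
$$a=\iint\theta_P\,d\nu\,d\nu_A\ge a'+\tau ab',\qquad\text{and likewise}\qquad b\ge b'+\tau ba'.$$
Multiply these inequalities by $1-\tau b$ and $1-\tau a$, respectively, and add. This gives
$$a'+b'\le a+b-2\tau ab+O(s^3).$$
With $Q=Q(P)$ and $\kappa=d/p$, the mixed difference of $F$ is therefore
$$(Q+a'+b')^\kappa-(Q+a)^\kappa-(Q+b)^\kappa+Q^\kappa\le\kappa Q^{\kappa-2}ab\,(\kappa-1-2\tau Q)+O(s^3).$$
The bracket vanishes. Dividing by $s^2$ and letting $s\to0$ proves (3). ∎

## 4. A uniform boundary Harnack estimate

The next lemma follows the method of Bogdan, Kulczycki and Kwaśnicki [Bog, BKK]. We include the proof because uniformity in $p$ and $K$ is essential. Here $K$ may be a segment, and we drop the subscript $K$.

**Lemma 4.** *There is an absolute $\gamma\in(0,1)$ such that, for $x,y\in D$ and $\zeta\in D\cup\operatorname{int}K$ with $|\zeta-y|\le|x-y|/20$,*
$$|\theta(x,\zeta)-\theta(x,y)|\le C\Big(\frac{|\zeta-y|}{|x-y|}\Big)^\gamma\theta(x,y).$$

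*Proof.* Translate and rescale so that $\zeta=0$, $|x|=9$ and $y\in B_{1/2}$, where $B_r=\{|z|<r\}$. Let $f$ be $v$ or a positive multiple of $G(x,\cdot)$, and put
$$\Lambda_r(f)=\int_{|z|>r}f(z)|z|^{-2-\alpha}dz.$$

*Factorization.* Let $r\le2$ and $w\in D\cap B_{r/2}$. Let $\tau$ be the exit time from $D\cap B_r$, and put $s=\mathbb E_w\tau$. Then $f(w)=\mathbb E_wf(X_\tau)$. We use three estimates.

- By the Ikeda–Watanabe formula, the density of $X_\tau$ is at least $cs|z|^{-2-\alpha}$ for $|z|>r$, and at most $Cs|z|^{-2-\alpha}$ for $|z|>2r$.
- Dynkin's formula for a smooth cutoff gives $\mathbb P_w(X_\tau\notin B_r)\le Cr^{-\alpha}s$.
- In $B_\rho$, $\rho\le8$, the function $f$ is at most its Poisson integral. Averaging the explicit Poisson kernel over $3r<\rho<4r$ gives $\sup_{B_{2r}}f\le Cr^\alpha\Lambda_r(f)$.

Together they yield
$$f(w)\asymp s\,\Lambda_r(f).\tag{7}$$
For $f=v$ this holds for every $r>0$. Now let $f$ be a multiple of $G(x,\cdot)$, and put $\Phi=f/v$. By (7), we may normalize $f$ so that $\Phi\asymp1$ on $D\cap B_1$. Then also $\Lambda_1(f)\asymp\Lambda_1(v)$.

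*Tails.* Suppose $D$ meets $B_r$. Then $D$ contains a half-plane meeting $B_r$. For $\rho\ge8r$, the set $D\cap(B_{\rho/2}\setminus B_{\rho/4})$ therefore contains a disc of radius $\rho/8$. On the concentric disc of half that radius, (7) gives $v\ge c\rho^\alpha\Lambda_\rho(v)$. Hence $\Lambda_{\rho/4}(v)\ge(1+c)\Lambda_\rho(v)$. Iterating, we find an absolute $\gamma_1>0$ with
$$\Lambda_\rho(v)\le C(r/\rho)^{\gamma_1}\Lambda_r(v)\qquad(\rho\ge r).$$

For $r\le1/2$ and $w\in D\cap B_{r/2}$, we have $\Phi(w)=\int\Phi\,d\pi_w$, where
$$\pi_w(dz)=v(z)\,\mathbb P_w(X_\tau\in dz)/v(w).$$
These probability measures all dominate one measure of mass $c$, namely $c\,1_{|z|>r}\,v(z)|z|^{-2-\alpha}dz/\Lambda_r(v)$. They also satisfy
$$\pi_w(|z|>\rho)\le C(r/\rho)^{\gamma_1}\quad(\rho\ge2r),\qquad\int_{|z|>1}\Phi\,d\pi_w\le Cr^{\gamma_1}.\tag{8}$$

*Oscillation.* For $\rho\le1$, let $O(\rho)$ be the oscillation of $\Phi$ on $D\cap B_\rho$, taken to be zero if this set is empty. Put $O(\rho)=1$ for $\rho>1$. Let $2\le M\le1/r$. Split $\Phi$ into its truncation to its range on $B_{Mr}$ and a remainder. The common minorant and (8) give
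$$O(r/2)\le(1-c)\,O(Mr)+C\sum_{j\ge0}(2^jM)^{-\gamma_1}O(2^{j+1}Mr).$$
Choose $M$ large and then $\gamma\le\gamma_1/2$ small. Induction over decreasing scales gives $O(\rho)\le C\rho^\gamma$. This proves the lemma for $\zeta\in D$.

If $\zeta\in\operatorname{int}K$, the probability measure defining $\theta(x,\zeta)$ satisfies (8) with $r=|y|$. Summing the oscillation bound over dyadic annuli finishes the proof. ∎

**Lemma 5.** *Put $m(r)=\inf\{v(z):\operatorname{dist}(z,K)\ge r\}$. For $x,y\in D$ and $r=|x-y|$,*
$$cr^{-p}\le\theta(x,y)\le Cr^{-p}m(r)^{-2}.$$

*Proof.* Move both points a distance $r$ directly away from their nearest points in $K$. Their mutual distance does not decrease, since $\operatorname{dist}(\cdot,K)$ is convex. A bounded number of applications of Lemma 4 shows that $\theta$ changes by a bounded factor.

The new points $x',y'$ are at distance at least $r$ from $K$, and $r\le|x'-y'|\le3r$. On $B(x',r/4)$ we have $G(\cdot,x')\ge(r/4)^{-p}-r^{-p}\ge r^{-p}$. Started at $y'$, the process leaves $B(y',r/4)$ by a jump into $B(x',r/4)$ with probability at least $c$. So $cr^{-p}\le G(x',y')\le r^{-p}$, and both bounds follow. ∎

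## 5. The segment

**Lemma 6.** *We have $Q(I)\asymp\eta$, and the density of $\mu_I$ is at least $c\eta$. For $0<z_1<1$,*
$$v_I(z)\le C\big(|z_2|/\min(z_1,1-z_1)\big)^\eta.\tag{9}$$
*For distinct $x,y\in(0,1)$,*
$$Q(I)\lim_{s\downarrow0}\lim_{s'\downarrow0}\theta_I\big((x,s),(y,s')\big)\ge\frac{\eta}{2p\,|x-y|}.\tag{10}$$

*Proof.* Identify $\mathbb R$ with the horizontal axis. Put $\beta=\eta/2$ and $b=\sin(\pi\beta)/\pi$. By M. Riesz's formula [L], the balayage onto $I$ of a unit mass at $t\in\mathbb R\setminus I$ has density
$$R(t,y)=b\Big(\frac{t(t-1)}{y(1-y)}\Big)^\beta\frac1{|t-y|}.$$
Letting $t\to\infty$ shows that $\mu_I$ has density $\rho(y)=b(y(1-y))^{-\beta}$. Hence $Q(I)=b\,\mathrm B(1-\beta,1-\beta)$, which gives the first two claims.

For $z\notin\mathbb R$, consider the probability density $P(z,t)=c_\eta|z_2|^\eta|z-t|^{-1-\eta}$ on $\mathbb R$, where $c_\eta\asymp\eta$. Inversion about $y\in\mathbb R$ gives $\int P(z,t)k(t-y)\,dt=k(z-y)$. Consequently
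$$\omega_z(y)=P(z,y)+\int_{\mathbb R\setminus I}P(z,t)R(t,y)\,dt,\qquad v_I(z)=\int_{\mathbb R\setminus I}P(z,t)v_I(t)\,dt.$$
The second formula gives (9).

Let $\kappa_s(t)=|t|^{-p}-(t^2+s^2)^{-p/2}$. Up to a constant factor, $s^{-\eta}\kappa_s$ is an approximate identity. We have
$$v_I(y,s')=\kappa_{s'}*\rho(y),\qquad G_I(z,(y,s'))=\kappa_{s'}*\omega_z(y)+O(s').$$
So the inner limit in (10) is $\omega_z(y)/(v_I(z)\rho(y))$ with $z=(x,s)$. The iterated limit is $g(x,y)/(E(x)\rho(y))$, where
$$g(x,y)=|x-y|^{-1-\eta}+\int_{\mathbb R\setminus I}\frac{R(t,y)\,dt}{|x-t|^{1+\eta}},\qquad E(x)=\int_{\mathbb R}\frac{u_I(x)-u_I(t)}{|x-t|^{1+\eta}}\,dt.$$
On the line, $k$ has Fourier transform $2\Gamma(\eta)\cos(\pi\beta)|\xi|^{-\eta}$. The operator defining $E$ has symbol $\pi|\xi|^\eta/(\Gamma(1+\eta)\sin\pi\beta)$. Thus
$$E(x)=2\pi\eta^{-1}\cot(\pi\beta)\,\rho(x).$$

By symmetry assume $x<y$, and put $w=y(1-x)/(y-x)>1$. The substitution $\frac1{t-x}=-\frac1x+\frac r{x(1-x)}$ gives
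$$g(x,y)=\frac{\rho(x)\rho(y)}{b^2(y-x)}\Psi(w),\qquad\Psi(w)=(w(w-1))^\beta+b\int_0^1\frac{(r(1-r))^\beta}{w-r}\,dr.$$
Moreover,
$$\Psi(w)-\Psi(1)\ge(w-1)^\beta-b(w-1)\int_0^\infty\frac{t^{\beta-1}\,dt}{w-1+t}=0,$$
and $\Psi(1)=b\,\mathrm B(1+\beta,\beta)$. The reflection formula for $\Gamma$ gives
$$\mathrm B(1+\beta,\beta)\,\mathrm B(1-\beta,1-\beta)=\pi\cot(\pi\beta)/p.$$
Substituting these values yields (10). ∎

## 6. Proof of Proposition 3

The body $K$ lies in $[0,1]\times[-\varepsilon,\varepsilon]$. It contains a triangle with base $I$ and height $\varepsilon$. Hence it contains a rectangle $S$ of length $1/2$ and height $\varepsilon/2$ with base in $I$. We take $c_0\le1$, so that the bound $Q(K)\theta_K\ge2\eta$ always suffices.

**Step 1: two easy cases.** The uniform probability measure on $S$ has energy at most $C\log(2/\varepsilon)$, because $k(x)\le|x|^{-1}$ for $|x|\le1$. With Lemma 5, this gives
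$$Q(K)\theta_K(x,y)\ge c/\log(2/\varepsilon).$$
Fix a sufficiently small absolute $a>0$. Then, for small $\eta$, this bound is at least $2\eta$ whenever $\log(1/\varepsilon)\le a/\eta$.

Lemmas 5 and 6 also give $Q(K)\theta_K(x,y)\ge c\eta|x-y|^{-p}$. We may therefore assume that
$$\varepsilon^\eta\le e^{-a},\qquad|x-y|\ge r_1,$$
for an absolute $r_1>0$. Put $\delta=\sqrt\varepsilon$, which tends to zero with $\eta$. Below, $\eta$ is always sufficiently small.

**Step 2: the gain in capacity.** Let $\sigma$ be length measure on the long side of $S$ off $I$, minus length measure on its base. With $\kappa_s$ as in Section 5,
$$\mathcal I(\sigma)\le\int_{\mathbb R}\kappa_{\varepsilon/2}\le C\varepsilon^\eta/\eta,\qquad-\int u_I\,d\sigma\ge c\eta\int_0^{\varepsilon/4}t^{-p}dt\ge c\varepsilon^\eta .$$
Every signed measure $\lambda$ of finite energy on $K$ satisfies $Q(K)\ge2\lambda(K)-\mathcal I(\lambda)$, since $\mathcal I(\lambda-\mu_K)\ge0$. Take $\lambda=\mu_I+s\sigma$ and optimize over $s$. This gives $Q(K)-Q(I)\ge c\eta\varepsilon^\eta$, and so
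$$Q(K)\ge Q(I)(1+c\varepsilon^\eta).\tag{11}$$

It remains to show that the loss in $\theta$ is of smaller order.

**Step 3: $K$ has small capacity at all scales $r\ge\delta$.** For $\varepsilon\le s\le r$, the set $K\cap\{|\zeta_1-t|\le r\}$ can be covered by $Cr/s$ sets of diameter at most $s$. By Cauchy–Schwarz, two independent points drawn from any probability measure on it are within distance $s$ with probability at least $cs/r$. The energy of that measure is therefore at least
$$\frac cr\int_\varepsilon^rs^{-p}ds\ge\frac{c(1-e^{-a/2})}{\eta\,r^p}.$$
Since $k*\mu_K\le1$, we obtain
$$\mu_K\{|\zeta_1-t|\le r\}\le Q\big(K\cap\{|\zeta_1-t|\le r\}\big)\le C\eta r^p\qquad(r\ge\delta).\tag{12}$$

Start the process at a point $z$ with $\operatorname{dist}(z,K)\ge r\ge\delta$. By (12), it hits $K\cap\overline{B(z,Mr)}$ with probability at most $C\eta M$. By rotation invariance, its exit point from $B(z,Mr)$ lies in the strip $\{|\zeta_2|\le3r\}$ with probability at most $CM^{-1/2}$. Hence
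$$m(r)\ge(1-C\eta M-CM^{-1/2})\,m(2r).$$
Choose $M$ large and then $\eta$ small, so that the factor is at least $2^{-\gamma/8}$. Since $m(1)\ge1-Q(K)\ge1/2$, we get $m(r)\ge cr^{\gamma/8}$ for $\delta\le r\le3$.

Now use Lemma 5 and $v_I\ge v_K$. For $z\in D$ and $\zeta\in D\cup(\operatorname{int}K\setminus I)$ with $2\delta\le|z-\zeta|\le2$,
$$\theta_K(z,\zeta)+\theta_I(z,\zeta)\le C|z-\zeta|^{-1-\gamma/4}.\tag{13}$$
For $\theta_K(z,\zeta)$ with $\zeta\in\operatorname{int}K$, we first use Lemma 4 to replace $\zeta$ by a point of $D$ within distance $3\varepsilon$.

**Step 4: comparison with the segment.** Choose points $x',y'\in(0,1)\times\{3\delta\}$ within distance $C\delta$ of $x,y$, respectively. Write $\theta=\theta_K(x',y')$ and $\theta_0=\theta_I(x',y')$. Both are at most $C$, by (13). Lemma 4 and (10) give
$$\theta_K(x,y)\ge(1-C\delta^\gamma)\theta,\qquad Q(I)\theta_0\ge(1-C\delta^\gamma)\frac\eta{2p}.\tag{14}$$

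Let $\omega_{x'}$ be the hitting distribution of $K$. By the strong Markov property,
$$G_K(x',y')=G_I(x',y')-\int G_I(\zeta,y')\,d\omega_{x'}(\zeta),\qquad v_K(x')=v_I(x')-\int v_I\,d\omega_{x'} .$$
Put $\nu=v_I\mu_K$. These identities and (6) give
$$\theta\,\frac{v_K(y')}{v_I(y')}-\theta_0=-\int\theta_K(x',\zeta)\big(\theta_I(\zeta,y')-\theta_0\big)\,d\nu(\zeta).$$
Substituting (5) on the left, we obtain
$$\theta-\theta_0=\int\Big[\theta\theta_0-\big(\theta_K(x',\zeta)-\theta\big)\big(\theta_I(\zeta,y')-\theta_0\big)\Big]d\nu(\zeta).\tag{15}$$
Near either of $x',y'$, one factor of the product is controlled by (13) and the other by Lemma 4. Elsewhere both factors are bounded. So the product has absolute value at most
$$C\big(|\zeta-x'|^{-1+3\gamma/4}+|\zeta-y'|^{-1+3\gamma/4}\big).$$

Let $\varrho(\zeta)$ be the larger of $\delta$ and the distance from $\zeta_1$ to $\{0,1,x_1',y_1'\}$. On $K$ we have $|\zeta-x'|,|\zeta-y'|\ge\varrho$. Also $v_I\le C\varepsilon^\eta\varrho^{-2\eta}$ on $K$, by (9) and $v_I\le1$. For $\eta\le\gamma/12$, a dyadic summation of (12) in (15) now gives
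$$\theta\ge\theta_0-C\varepsilon^\eta\int\varrho^{-1+3\gamma/4-2\eta}\,d\mu_K\ge\theta_0-C\eta\varepsilon^\eta .$$

Combine this with (11), (14) and $Q(I)\asymp\eta$:
$$Q(K)\theta_K(x,y)\ge\frac\eta{2p}(1+c\varepsilon^\eta)\big(1-C\eta\varepsilon^\eta-C\varepsilon^{\gamma/2}\big).$$
Finally, $\varepsilon^{\gamma/2}\le\varepsilon^\eta e^{-a\gamma/(4\eta)}$. Both error terms are therefore $o(1)\,\varepsilon^\eta$ as $\eta\to0$, uniformly in $K$. This proves Proposition 3 and completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Now let $0<p<1$ be arbitrary. Constants may depend on $p$ and on the bodies.

Put the origin at the intersection of the two axes. Unless both bodies are discs, the two reflections generate a finite dihedral group with $j\ge2$ mirrors. By approximation, we may assume that the bodies are smooth, positively curved and invariant under this group.

Fix such a body $K$, with outer normal $N$, and write $v=v_K$. For $z=(x,y)\in\mathbb R^2\times[0,\infty)$, let $U(z)=\int|z-\zeta|^{-p}d\mu_K(\zeta)$. By [CS],
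$$1-U=y^\alpha W,\qquad W(z)=c\int v(\zeta)|z-\zeta|^{-2-\alpha}d\zeta .\tag{16}$$
Moreover, up to a fixed constant, $Q(K)$ is the minimum of $\int y^{1-\alpha}|\nabla f|^2$ over functions that equal $1$ on $K\times\{0\}$ and vanish at infinity. The minimizer is $U$.

**Step 1: the direction field.** We claim that $\mathbf n=-\nabla_xU/|\nabla_xU|$ extends to a locally Lipschitz field on $\{x\ne0,\ y\ge0\}$ with
$$\mathbf n=N\ \text{ on }\partial K\times\{0\},\qquad x\cdot\mathbf n>0,\qquad|\nabla\mathbf n|\le C/|x|.\tag{17}$$

Let $e$ be the unit normal of a mirror. Steiner symmetrization and uniqueness of the minimizer give $(x\cdot e)\partial_ev\ge0$. Since $\sum_ee\otimes e=\frac j2\mathrm{Id}$, it follows that $x\cdot\nabla v\ge0$. Equality at $x\in D$ would force $\partial_ev(x)=0$ for every $e$ (by symmetry, if $x$ lies on that mirror). This is impossible, because a line separates $x$ from the support of $\mu_K$.

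By Grubb's boundary regularity theorem [G], applied after a smooth cutoff, $v/\operatorname{dist}(\cdot,K)^{\alpha/2}$ is smooth up to $\partial K$. It is positive there, by comparison with tangent discs containing $K$. Thus $\Pi=\nabla v/(x\cdot\nabla v)$ is Lipschitz on $\overline D$ and is a positive multiple of $N$ on $\partial K$.

Extend it to the half-space by $\Pi=\nabla_xU/(z\cdot\nabla U)$. Differentiating (16) shows that $\Pi(z)$ is the mean of $\Pi(\zeta)$ over $D$ with weight $(\zeta\cdot\nabla v)|z-\zeta|^{-2-\alpha}$. The logarithmic $z$-gradient of this weight is at most $C/|z-\zeta|$. If $\zeta_0\in\overline D$ is nearest to $z$, then $|\Pi(\zeta)-\Pi(\zeta_0)|\le C|z-\zeta|$. Hence $\nabla\Pi$ is bounded. This proves (17) near every point of $\overline D\times\{0\}$.

The function $W$ is smooth on $\Omega=\{y>0\}\cup(\operatorname{int}K\times\{0\})$. If $\zeta^*$ denotes the mirror image of $\zeta$, then
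$$\partial_eW(z)=c\int_{\zeta\cdot e>0}\partial_ev(\zeta)\big(|z-\zeta|^{-2-\alpha}-|z-\zeta^*|^{-2-\alpha}\big)d\zeta .$$
Since $|z-\zeta^*|^2-|z-\zeta|^2=4(x\cdot e)(\zeta\cdot e)$, we get $x\cdot\nabla_xW\ge c|x|^2$ on compact subsets of $\Omega$. This gives (17) there.

For large $|z|$, we have $D^2(U-Q(K)|z|^{-p})=O(|z|^{-p-3})$, and $\nabla_xU$ vanishes on the axis $x=0$. Hence $|\nabla_xU|\ge c|x||z|^{-p-2}$ and $|D^2U|\le C|z|^{-p-2}$. This completes the proof of (17).

**Step 2: comparison with area.** Let $\varphi$ be smooth on the unit circle, extended homogeneously of degree one. For small $|s|$, let $K_s$ have support function $h_K+s\varphi$. The quadratic form of area is
$$\mathcal V(\varphi)=\tfrac12\int_0^{2\pi}(\varphi^2-\varphi'^2).$$
We claim that there is a linear functional $\ell$ with $Q(K_s)\le Q(K)+s\ell(\varphi)+O(s^2)$, and that
$$\mathcal V(\varphi)\le0\quad\Longrightarrow\quad Q(K_s)\le Q(K)+s\ell(\varphi)+o(s^2).\tag{18}$$

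Let $Y=(Y_1,Y_2,0)$ be a compactly supported Lipschitz field with $Y=\nabla\varphi(N)$ on $\partial K\times\{0\}$. The map $\mathrm{Id}+sY$ sends $K$ onto $K_s$. Testing with $U\circ(\mathrm{Id}+sY)^{-1}$ gives
$$Q(K_s)\le Q(K)+s\ell_Y+cs^2J(Y)+O(s^3).$$
Here $\ell_Y$ is linear in $Y$ and, with $\mathbf b=(DY)^T\nabla U$,
$$J(Y)=\int y^{1-\alpha}\Big[|\mathbf b|^2+2\mathbf b\cdot DY\,\nabla U-2(\operatorname{div}Y)\,\mathbf b\cdot\nabla U+\det(D_xY)|\nabla U|^2\Big].$$
If $Y$ vanishes on $\partial K\times\{0\}$, then $\ell_Y=0$ by minimality. So $\ell_Y=\ell(\varphi)$ depends only on $\varphi$.

Let $\psi$ be a smooth cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $r$ and large $R$, choose
$$Y=\big(1-\psi(|x|/r)\big)\,\psi(|z|/R)\,\nabla\varphi(\mathbf n).$$
There are three regions to consider.

- Where both cutoff factors equal one, $\mathbf b=0$ and $\det D_xY=0$, because $D^2\varphi(\mathbf n)\mathbf n=0$.
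- Where $|x|\ge r$ and $R/2\le|z|\le R$, the bracket in $J$ is $O(|\nabla U|^2/(R|x|))$. This region contributes $O(R^{-p-2})$, uniformly in $r$.
- In the tube $|x|<r$, we have $|DY|\le C/r$, $|\nabla_xU|\le Cr$ and $|\nabla U|\le C$. So $|\mathbf b|\le C$, and the terms containing $\mathbf b$ contribute $O(r)$ for fixed $R$.

It remains to compute the determinant term in the tube. By (17), $\mathbf n$ has degree one on each circle $|x|=r$. The curve $\nabla\varphi(S^1)$ encloses signed area $\mathcal V(\varphi)$. So Stokes' theorem gives
$$\int_{|x|<r}\det D_xY\,dx=\psi(y/R)^2\,\mathcal V(\varphi)+O(r).$$
Therefore
$$\limsup_{r\to0}J(Y)\le\mathcal V(\varphi)\int_0^\infty y^{1-\alpha}\psi(y/R)^2\,U_y(0,y)^2\,dy+CR^{-p-2}.$$
If $\mathcal V(\varphi)\le0$, then $\inf_YJ(Y)\le0$. This proves (18).

**Step 3: conclusion.** Let $g(t)=\operatorname{cap}_p(K+tL)$. Fix $t>0$, and apply Step 2 to $M=K+tL$. Monotonicity, translation invariance and homogeneity of $Q$ show that $\ell$ is nonnegative on nonnegative functions, vanishes on linear functions, and satisfies $\ell(h_M)=pQ(M)$. Hence $\lambda=\ell(h_L)/\ell(h_M)$ lies between the inradius and the circumradius of $L$ relative to $M$.

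For every $\lambda$ in this interval, the Bonnesen–Blaschke inequality (see [BLYZ, §4]) states that
$$\mathcal V(h_L-\lambda h_M)=|L|-2\lambda V(L,M)+\lambda^2|M|\le0,$$
where $V(L,M)$ is the mixed area. Put $\varphi=h_L-\lambda h_M$, so that $\ell(\varphi)=0$. Since
$$h_M+sh_L=(1+\lambda s)\Big(h_M+\frac s{1+\lambda s}\varphi\Big),$$
(18) gives $g(t+s)\le(1+\lambda s)g(t)+o(s^2)$.

The continuous function $g$ thus has nonpositive upper symmetric second derivative at every $t>0$, so it is concave. Consequently
$$g(1)-g(0)\ge\lim_{t\to\infty}g(t)/t=\operatorname{cap}_p(L),$$
which is (1). ∎
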